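\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{ques*}{Question}
\newtheorem*{prob*}{Problem}

\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\Emp}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}

\title[Borel complexity and physical measures]
{Borel complexity of sets of quadratic maps and diffeomorphisms with a prescribed number of physical measures}
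\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the basic statistical properties of dynamical systems in the Borel hierarchy. Among the quadratic maps of $\R^d$ with $d\ge 27$, and among the smooth diffeomorphisms of any closed connected manifold of dimension at least two, the maps with a physical measure form a $\bS^0_4$-complete set, and the maps with finitely many physical measures form a $\bS^0_5$-complete set. The quadratic maps with finitely many physical measures on each compact set form a $\bP^0_6$-complete set. This gives natural subsets of Euclidean space at the fifth and sixth levels. We also find the exact complexity of the property in the Palis finiteness conjecture. More precisely, we characterize the sets of parameters at which these properties can hold in a one-parameter family. For example, a function $N$ counts the physical measures along a line segment of quadratic maps if and only if every set $\{N\ge k\}$ is $\bS^0_4$. The proof rests on one explicit two-parameter family of quadratic maps, in which the continued fraction of one parameter prescribes the Birkhoff averages on an open set of initial conditions.
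\end{abstract}

\maketitle

\section{Introduction}

The Borel subsets of a Polish space are sorted by the number of alternating countable unions and intersections needed to build them from open sets. This hierarchy has uncountably many levels, but the sets one meets in analysis crowd at the bottom. The third level is the home of sets defined by convergence: H.~Ki and T.~Linton \cite{KL} proved that the normal numbers form a $\bP^0_3$-complete set. Examples at the fourth level are already scarce. One of them, due to V.~Becher and T.~A.~Slaman \cite{BS}, is the set of numbers normal in at least one base. A.~Kechris \cite[\S23]{Kechris} pointed out the lack of natural examples at level five and above. N.~Sofronidis \cite{Sofronidis} later found $\bP^0_5$-complete sets in a space of sequences of entire functions.

Here we show that some of the most studied properties of dynamical systems lie at the fourth, fifth and sixth levels, even inside a finite-dimensional space of quadratic maps.

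Our starting point is the work of K.~Deka, S.~Jackson, D.~Kwietniak and B.~Mance \cite{DJKM}, which extends \cite{AJKM}. They fix a map $T$ and study the set $G_\mu$ of generic points of an invariant measure $\mu$, the irregular set, and related sets of points. For compact systems all their sets lie at most at the third level, and a specification property forces the upper bounds to be attained. In smooth dynamics the main question about $G_\mu$ is whether it has positive volume. If it does, $\mu$ is called \emph{physical}. J.~Palis \cite{Palis} conjectured that a dense set of systems have finitely many physical measures, whose generic points together have full volume. This leads us to let the map vary.

\begin{prob*}
In a given space of dynamical systems, what is the Borel complexity of the set of maps that have a physical measure, that have finitely many, or that have the property predicted by Palis? More precisely, at which sets of parameters can these properties hold in a one-parameter family, and how can the number of physical measures depend on the parameter? Does it help if the maps are polynomials of bounded degree?
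\end{prob*}

Under hyperbolicity assumptions there are checkable conditions for the existence and finiteness of physical measures \cite{ABV}, and for maps with mostly contracting center their number is upper semicontinuous \cite{DVY}. A quadratic map of the line has at most one physical measure \cite{BL}. On the other hand, F.~Hofbauer and G.~Keller \cite{HK} found logistic maps with none, and S.~Newhouse \cite{Newhouse} found surface diffeomorphisms with infinitely many. P.~Berger and S.~Biebler \cite{BB} constructed polynomial automorphisms with an open set of irregular points. The physical measure of a single computable map can be non-computable \cite{RY,RS}, and the measures of a single subshift that have a generic point can form a non-Borel set \cite{PS}. These results do not determine the complexity of the sets in the Problem.

We solve the Problem for quadratic maps of $\R^d$ with $d\ge27$ and for diffeomorphisms in every dimension at least two. Having a physical measure is $\bS^0_4$-complete, and having finitely many is $\bS^0_5$-complete. For quadratic maps, having finitely many on each compact set is $\bP^0_6$-complete. The Palis property is simpler: it is complete for differences of $\bP^0_3$ sets. Moreover, \emph{every} subset of $[0,1]$ in the relevant class is the set of parameters with the given property along some line segment of quadratic maps. The number of physical measures along such a segment can be any function $N$ for which the sets $\{N\ge k\}$ are $\bS^0_4$, and no other function occurs even for continuous maps. Apart from sets made for the purpose or cut out by an ordinal rank, we know of no earlier example in analysis or dynamics at the sixth level, or at the fifth level in a Euclidean space.

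The main difficulty is the polynomial case. Infinitely many independent convergence conditions must be imposed on disjoint sets of positive volume, for all parameters of the segment at once, and only finitely many coefficients are available. We store the data in the continued fraction of a Liouville rotation number. Each convergent produces one long resonance, and its numerator modulo $7$ selects one of five operations to be performed during that resonance.

The use of fast rational approximations goes back at least to \cite{AK}. Storing a function in finitely many real constants is the idea behind the universal differential equations of M.~Boshernitzan \cite{Boshernitzan} and of O.~Bournez and A.~Pouly \cite{BP}. Those constructions control one solution with an exactly chosen initial value, whereas we must control an open set of bounded orbits. Steering a continuum of systems with a single input is the theme of ensemble control \cite{LK}.

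Our parameters are exceptional, so the results say nothing about density in the Palis conjecture. We do not claim that $27$ is the smallest possible dimension.

\subsection*{Organization of the paper}
We fix notation in \S\ref{sec:voc} and list the properties of interest in \S\ref{sec:sets}. Upper bounds, valid for all continuous families, are proved in \S\ref{sec:ub}. In \S\ref{sec:aux} we reduce the lower bounds to the task of imitating a given sequence of continuous functions by a family of maps. We carry out this task for quadratic maps in \S\ref{sec:quad} and for diffeomorphisms in \S\ref{sec:diff}. The main results, Theorems~\ref{thm:count} and~\ref{thm:main}, are in \S\ref{sec:main}. In \S\ref{sec:nonborel} we exhibit a non-Borel set of quadratic maps.

\section{Terminology and notation}\label{sec:voc}

\subsection{General}
We write $\omega=\{0,1,2,\ldots\}$. The phase space $X$ is either $\R^d$ or a closed connected smooth manifold $M$. The words ``null'' and ``almost every'' refer to the Lebesgue measure class, and $\nu$ is a fixed probability measure in that class.

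A \emph{family} is a collection of maps $T_\lambda\colon X\to X$, indexed by a Polish space $\Lambda$, such that $(\lambda,\bx)\mapsto T_\lambda(\bx)$ is continuous. Examples are the spaces $\Diff^r(M)$ for $1\le r\le\infty$, and the finite-dimensional vector space $\cQ_d$ of polynomial maps $\R^d\to\R^d$ of degree at most two. A \emph{segment} in $\cQ_d$ is a family given by an affine map $[0,1]\to\cQ_d$. A \emph{smooth arc} on $M$ is a family of diffeomorphisms, indexed by $[0,1]$, which is $C^\infty$ in $(\lambda,\bx)$.

\subsection{Borel classes}
We use the classes $\bS^0_n$ and $\bP^0_n$ as in \cite{Kechris}. Thus $\bP^0_1$, $\bP^0_2$, $\bP^0_3$ are the closed, $G_\delta$ and $F_{\sigma\delta}$ sets. The class $D_2(\bP^0_3)$ consists of the intersections of a $\bP^0_3$ set with a $\bS^0_3$ set. If $\bG$ is one of these classes, a set is \emph{$\bG$-complete} if it is in $\bG$ and its complement is not. The interval $[0,1]$ has $\bG$-complete subsets \cite[\S22]{Kechris}. A set in $\bG$ that has a $\bG$-complete continuous preimage is itself $\bG$-complete.

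\subsection{Generic points, physical measures}
Let $\cM(X)$ be the space of Borel probability measures on $X$ with the weak$^*$ topology, and let $D$ be a complete compatible metric on it. Given a continuous $T\colon X\to X$, put
\[
\Emp(\bx,n)=\frac1n\sum_{l<n}\delta_{T^l(\bx)}.
\]
A point $\bx$ is \emph{generic} for $\mu\in\cM(X)$ if $\Emp(\bx,n)\to\mu$, and $G_\mu$ is the set of such points. A point is \emph{irregular} if it is generic for no measure. A measure $\mu$ is \emph{physical} if $\nu(G_\mu)>0$. There are at most countably many physical measures. A point of $\R^d$ \emph{escapes} if its orbit tends to infinity. On a closed manifold no point escapes.

\section{Sets of maps defined by conditions on their physical measures}\label{sec:sets}

\begin{defn}\label{def:prop}
We consider the following properties of a map $T\colon X\to X$, and attach to each the class shown on its right.
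\begin{enumerate}[label=(\alph*)]
\item Almost every point escapes or is generic for some measure.\hfill$\bP^0_3$
\item There are finitely many physical measures, and almost every point escapes or is generic for one of them.\hfill$D_2(\bP^0_3)$
\item Almost every point escapes or is generic for a physical measure.\hfill$\bP^0_4$
\item There is a physical measure.\hfill$\bS^0_4$
\item There are only finitely many physical measures.\hfill$\bS^0_5$
\item Each compact set contains the supports of only finitely many physical measures.\hfill$\bP^0_6$
\end{enumerate}
\end{defn}

Maps that fail (a) are usually called \emph{non-statistical}. We call (b) the \emph{Palis property}. On a closed manifold (f) coincides with (e), so we consider (f) only for $X=\R^d$.

\section{Upper bounds}\label{sec:ub}

In this section $(T_\lambda)_{\lambda\in\Lambda}$ is any family. For each $n$, the measure $\Emp(\bx,n)$ is continuous in $(\lambda,\bx)$. We begin with a standard fact about sections.

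\begin{fact}\label{fact:section}
Let $H\subseteq\Lambda\times X^k$ be $\bP^0_n$, where $n\in\{2,3\}$. Then $\{\lambda:\nu^k(H_\lambda)\ge t\}$ is $\bP^0_n$ for every $t$.
\end{fact}

\begin{proof}
By Fatou's lemma, the measure of the $\lambda$-section is lower semicontinuous for an open set and upper semicontinuous for a closed set. Suppose $H$ is a decreasing intersection of open sets $O_i$. Then $\nu^k(H_\lambda)\ge t$ if and only if $\nu^k((O_i)_\lambda)>t-1/i$ for all $i$. Now suppose $H=\bigcap_i\bigcup_jC_{ij}$, where the $C_{ij}$ are closed and increase with $j$, and the unions decrease with $i$. Then $\nu^k(H_\lambda)\ge t$ if and only if for each $i$ there is $j$ with $\nu^k((C_{ij})_\lambda)\ge t-1/i$.
\end{proof}

\begin{fact}\label{fact:count}
Let $V\subseteq\cM(X)$ be nonempty and closed, and let $k\ge1$. The set of $\lambda$ such that $T_\lambda$ has at least $k$ physical measures in $V$ is $\bS^0_4$.
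\end{fact}

\begin{proof}
Let $H$ be the set of $(\lambda,\bx_1,\bx_1',\ldots,\bx_k,\bx_k')$ such that:
\begin{itemize}
\item for each $i$, the sequence $\Emp(\bx_i,n)$ is Cauchy and $D(\Emp(\bx_i,n),V)\to0$;
\item for each $i$, we have $D(\Emp(\bx_i,n),\Emp(\bx_i',n))\to0$;
\item for $i\ne j$, we have $\liminf_n D(\Emp(\bx_i,n),\Emp(\bx_j,n))>0$.
\end{itemize}
The first two conditions are $\bP^0_3$ and the third is $\bS^0_2$, so $H$ is $\bP^0_3$. Together they say that $\bx_i,\bx_i'\in G_{\mu_i}$ for some distinct $\mu_1,\ldots,\mu_k\in V$. By Fubini's theorem, the pairs of points generic for one and the same non-physical measure form a null set. Hence $V$ contains $k$ physical measures exactly when $\nu^{2k}(H_\lambda)>0$. Now apply Fact~\ref{fact:section}.
\end{proof}

\begin{fact}\label{fact:upper}
For each property in Definition~\ref{def:prop}, the set of $\lambda$ such that $T_\lambda$ has this property belongs to the attached class.
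\end{fact}

\begin{proof}
For (d) and (e) use Fact~\ref{fact:count} with $V=\cM(X)$. For (f) use it with the sets of measures supported in the closed balls $\{|\bx|\le n\}$. Escaping and being generic for some measure are both $\bP^0_3$ conditions on $(\lambda,\bx)$, so Fact~\ref{fact:section} gives (a).

For (b) and (c), let $\hat X$ be $X$ if $X$ is compact and $X\cup\{\infty\}$ otherwise, and let $\hat D$ be a compatible metric on $\cM(\hat X)$. Write $\bx\sim\bx'$ if
\[
\liminf_{n\to\infty}\hat D(\Emp(\bx,n),\Emp(\bx',n))=0.
\]
This is a $\bP^0_2$ condition on $(\lambda,\bx,\bx')$. Suppose that (a) holds. Then $\Emp(\bx,n)$ converges in $\cM(\hat X)$ for almost every $\bx$, and on such points $\sim$ is equality of the limits. Let $\hat\nu$ be the distribution of the limit under $\nu$. Its atoms are the physical measures and possibly $\delta_\infty$.

Property (b) now says that $\hat\nu$ has finite support. Equivalently,
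\[
\exists k\quad \nu^{k+1}\{(\bx_0,\ldots,\bx_k):\bx_i\sim\bx_j\text{ for some }i\neq j\}=1.
\]
Property (c) says that $\hat\nu$ is purely atomic. Equivalently,
\[
\forall l\ \exists k\quad \nu^{k+1}\{(\bx_0,\ldots,\bx_k):\bx_0\sim\bx_i\text{ for some }i\ge1\}\ge1-1/l.
\]
By Fact~\ref{fact:section}, the two displayed conditions are $\bS^0_3$ and $\bP^0_4$. Since (b) and (c) are their conjunctions with (a), we are done.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

The following notion separates the descriptive part of the lower bounds from the dynamical part.

\begin{defn}\label{def:profile}
A \emph{profile} is a sequence $(g_i)_{i\ge1}$ of continuous functions $\R\times[0,1]\to\R$ with $\sup_i|g_i(c,\lambda)|<\infty$ for each $(c,\lambda)$. It is \emph{monotone} if every $g_i$ is nondecreasing in $c$.

A family $(T_\lambda)_{\lambda\in[0,1]}$ \emph{follows} the profile if for each $\lambda$ there are an open set $\Omega\subseteq X$, a surjective smooth submersion $c\colon\Omega\to\R$, and pairwise distinct measures $(\mu_t)_{t\in\R}$ such that:
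\begin{enumerate}[label=(\roman*)]
\item almost every point outside $\Omega$ escapes, and no point of $\Omega$ does;
\item if $\bx\in\Omega$ and $g_i(c(\bx),\lambda)\to t$, then $\bx$ is generic for $\mu_t$;
\item if $\bx\in\Omega$ and the sequence $g_i(c(\bx),\lambda)$ diverges, then $\bx$ is irregular.
\end{enumerate}
\end{defn}

A Borel subset of $\R$ is null if and only if its preimage under a surjective submersion is null. So in a family that follows a profile, the physical measures of $T_\lambda$ are exactly those $\mu_t$ for which $\{c:g_i(c,\lambda)\to t\}$ is not null.

The next lemma is a form of the classical theorem of Hahn and Sierpi\'nski on sets of convergence; see \cite[\S23]{Kechris}.

\begin{lem}\label{lem:HS}
Let $A$ be a $\bP^0_3$ subset of a metric space. There are continuous functions $h_i$ with values in $[0,1]$ such that $(h_i)$ tends to $0$ at each point of $A$ and diverges at each other point.
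\end{lem}

\begin{proof}
Write $A=\bigcap_k\bigcup_jC_{kj}$, with $C_{kj}$ closed and increasing in $j$. Choose continuous functions $\rho_{kj}$ with values in $[0,1]$ and with zero set $C_{kj}$. For $k,j,n\ge1$ put
\[
f_{kjn}=\tfrac1k\max\{0,\,1-|n-1/\rho_{kj}|\}
\]
off $C_{kj}$, and $f_{kjn}=0$ on $C_{kj}$. These functions are continuous. At a point outside $C_{kj}$, at most two values of $n$ give $f_{kjn}\neq0$, and at least one gives $f_{kjn}\ge1/(2k)$. Hence at a point of $A$, for each $k$, only finitely many $f_{kjn}$ are nonzero. At a point outside $A$, for some $k$, infinitely many are at least $1/(2k)$. List all the $f_{kjn}$ in one sequence, and insert the zero function between consecutive terms.
\end{proof}

\begin{lem}\label{lem:atoms}
For $j\in\Z$ let $A_j\subseteq[0,1]$ be $\bP^0_3$ sets and let $t_j$ be distinct real numbers. There is a profile such that, in every family following it, the physical measures of $T_\lambda$ are exactly the $\mu_{t_j}$ with $\lambda\in A_j$. If $t_j=j$ for all $j$, the profile is monotone.
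\end{lem}

\begin{proof}
Let $(h^j_i)_i$ be given by Lemma~\ref{lem:HS} for $A_j$. Put $g_i(c,\lambda)=t_j+h^j_i(\lambda)$ for $c\in[j,j+1-1/i]$, and interpolate affinely in $c$ on the remaining intervals. If $c\in[j,j+1)$, then $g_i(c,\lambda)=t_j+h_i^j(\lambda)$ for all large $i$. This sequence tends to $t_j$ if $\lambda\in A_j$ and diverges otherwise. When $t_j=j$, monotonicity follows from $0\le h^j_i\le1$.
\end{proof}

\begin{lem}\label{lem:ae}
Let $A\subseteq[0,1]$ be $\bP^0_3$, and let $B_n\subseteq[0,1]$ be $\bS^0_3$ for $n\ge1$. There is a monotone profile such that every family following it satisfies:
\begin{enumerate}[label=(\roman*)]
\item $T_\lambda$ has (a) if and only if $\lambda\in A$;
\item $T_\lambda$ has (c) if and only if $\lambda\in A\cap\bigcap_nB_n$;
\item if $B_n=[0,1]$ for all $n\ge2$, then $T_\lambda$ has (b) if and only if $\lambda\in A\cap B_1$.
\end{enumerate}
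\end{lem}

\begin{proof}
Write $B_n$ as an increasing union of $G_\delta$ sets $B_{nj}$, $j\ge1$. There are continuous functions $f_{nji}\colon[0,1]\to[0,1]$ that converge pointwise, as $i\to\infty$, to a function $f_{nj}$ with zero set $B_{nj}$. Indeed, if the complement of $B_{nj}$ is the union of closed sets $C_l$, $l\ge1$, take $\sum_l2^{-l}\max\{0,1-i\dist(\cdot,C_l)\}$, omitting the empty $C_l$. Replacing $f_{nji}$ by $\min_{j'\le j}f_{nj'i}$, we may assume that these functions are nonincreasing in $j$.

For $0\le t<1$ let $d_j(t)=\lfloor2^jt\rfloor\bmod2$ be the $j$-th binary digit of $t$. Put $d_j(t)=0$ for $t<0$ and $d_j(t)=1$ for $t\ge1$. Define
\[
\gamma_i(c,\lambda)=\sum_{n,j\ge1}2^{-n}3^{-j}f_{nji}(\lambda)\,d_j(c-n),
\]
and define $\gamma$ in the same way with $f_{nj}$ in place of $f_{nji}$. Since $\sum_{l>j}3^{-l}=3^{-j}/2$, all these functions are nondecreasing in $c$. For the same reason, $\gamma(\cdot,\lambda)$ is strictly increasing on $[n,n+1)$ if $\lambda\notin B_n$. If $\lambda\in B_n$, it takes finitely many values on that interval. It is constant on $(-\infty,1)$.

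With $h_i$ given by Lemma~\ref{lem:HS} for $A$, put
\[
g_i(c,\lambda)=h_i(\lambda)+i\int_c^{c+1/i}\gamma_i(t,\lambda)\,dt.
\]
This is a monotone profile. For fixed $\lambda$ we have $\gamma_i\to\gamma$ uniformly in $c$, and $\gamma$ is right continuous in $c$. So $g_i(c,\lambda)$ diverges for all $c$ if $\lambda\notin A$, and tends to $\gamma(c,\lambda)$ for all $c$ if $\lambda\in A$. This proves (i) and (ii). For (iii) choose $B_{nj}=[0,1]$ for all $n\ge2$ and all $j$. Then $\gamma(\cdot,\lambda)$ is also constant on $[2,\infty)$, and the claim follows.
\end{proof}

\section{A universal family of quadratic maps}\label{sec:quad}

Write $\be(t)=\exp(2\pi\sqrt{-1}\,t)$. For $\alpha\in\R$ put
\[
\zeta=\be(1/7),\qquad\sigma=\be(\alpha/7).
\]
The planar map $(\rho,r)\mapsto((1+r)^2\rho,(1-\rho)/8)$ fixes the point $(1,0)$, and its derivative there has the double eigenvalue $1/2$. Fix $K$ so large that this point attracts all $(\rho,r)$ with $|r|\le K^{-1/2}$ and $|1-\rho|\le8K^{-1/2}$.

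On $\R^{27}$ we use thirteen real coordinates $x,u,r,s,a_1,\ldots,a_4,b_1,b_2,b_3,\xi,y$ and seven complex coordinates $z,v,w_1,\ldots,w_5$. Define $F_{\alpha,\lambda}\in\cQ_{27}$ by the following formulas, in which primes denote the coordinates of the image:
\begin{equation}\label{eq:F}
\begin{gathered}
x'=(1-x)x,\qquad u'=(1-x)u,\\
z'=\sigma(1+r)z,\qquad r'=(1-|z|^2)/8,\qquad s'=s^2+Kr^2,\\
v'=z(1+v)/2,\qquad w_j'=\zeta^j(1-x)w_j+xv\quad(1\le j\le5),\\
a_j'=|w_j|^2\quad(1\le j\le3),\qquad a_4'=|w_4|^2-|w_5|^2,\\
b_1'=xa_1,\qquad b_2'=ua_2-(1+\lambda)xa_3,\qquad b_3'=xa_4,\\
\xi'=(1-x+b_2)\xi+xb_3,\qquad y'=(1-b_1)y+a_1\xi.
\end{gathered}
\end{equation}
For fixed $\alpha$, the maps $F_{\alpha,\lambda}$ with $\lambda\in[0,1]$ form a segment.

\begin{thm}\label{thm:quad}
For every profile there is an irrational $\alpha$ such that the segment $(F_{\alpha,\lambda})_{\lambda\in[0,1]}$ follows it. The measure $\mu_0$ has compact support, $\mu_t$ is its translate by $t$ in the $y$ direction, and each $\mu_t$ is ergodic.
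\end{thm}

The coordinates have the following roles. The variable $x$ is a clock that decays like $1/n$. The ratio $c=u/x$ is constant along orbits, but it leaves no trace in the limit measures because $u$ and $x$ tend to $0$. The variable $z$ approaches a rigid rotation, and $s$ sends to infinity almost all orbits on which it does not. The variable $v$ generates all harmonics of $z$, and the $w_j$ compute five twisted Birkhoff averages of $v$. These averages drive the pair $(\xi/x,y)$. The $a_j$ and $b_j$ store intermediate products, which is the usual way to lower the degree.

\subsection{Reduction to a linear recursion}
For $|z|=1$ put
\[
\phi(z)=\sum_{m\ge1}\hat\phi_mz^m,\qquad\hat\phi_m=2^{-m}\sigma^{-m(m+1)/2}.
\]
Then $|\phi|\le1$ and $\phi(\sigma z)=z(1+\phi(z))/2$. For $1\le j\le5$ define
\[
A_{j,n}(z)=\frac1n\sum_{l<n}\zeta^{-jl}\phi(\sigma^lz),\qquad
\beta_{j,n}(z)=\frac{|A_{j,n}(z)|^2}{n}\le\frac1n.
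\]
With $\Delta_n(t)=\frac1n\sum_{l<n}\be(lt)$, we have
\begin{equation}\label{eq:fourier}
A_{j,n}(z)=\sum_{m\ge1}\hat\phi_mz^m\Delta_n\Bigl(\frac{m\alpha-j}{7}\Bigr).
\end{equation}
Finally, given $(c,\lambda)$, define linear maps $M_1,\ldots,M_5$ of $\R^3$ by
\begin{gather*}
M_1(t,\theta,y)=(0,0,\theta-y),\qquad M_2(t,\theta,y)=(0,c\theta,0),\\
M_3(t,\theta,y)=(0,-(1+\lambda)\theta,0),\qquad M_4(t,\theta,y)=(0,t,0),\qquad M_5=-M_4.
\end{gather*}

A subscript $n$ on a coordinate denotes its value at time $n$. Let $\Omega$ be the set of points with $0<x<1$ and $(|z_n|^2,r_n,s_n)\to(1,0,0)$. The triple $(|z|^2,r,s)$ evolves autonomously, independently of $\alpha$ and $\lambda$, and $(1,0,0)$ is a hyperbolic sink for it. So $\Omega$ is nonempty and open, and $c=u/x$ is a surjective submersion $\Omega\to\R$.

\begin{lem}\label{lem:orbit}
Let $\alpha$ be irrational and $\lambda\in[0,1]$. Almost every point outside $\Omega$ escapes. For each orbit starting in $\Omega$ there is $z_*$ with $|z_*|=1$ such that:
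\begin{enumerate}[label=(\roman*)]
\item $z_n-\sigma^nz_*\to0$ and $v_n-\phi(\sigma^nz_*)\to0$, and all coordinates other than $z,v,\xi,y$ tend to $0$;
\item the vectors $U_n=(1,\theta_n,y_n)$, where $\theta_n=\xi_n/x_n$, satisfy $U_{n+1}=S_nU_n$ with matrices
\[
S_n=I+\sum_{j=1}^5\beta_{j,n}(z_*)M_j+O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
\end{enumerate}
The implied constant may depend on the orbit.
\end{lem}

\begin{proof}
If $x_0\notin[0,1]$, then $x_n\to-\infty$. If some $s_n$ exceeds $1$, then $s_n\to\infty$. Suppose that $s_n\le1$ for all $n$. Then $Kr_0^2\le1$ and $Kr_1^2\le1$, so $(|z_n|^2,r_n)\to(1,0)$ by the choice of $K$. Hence $s_n\in[0,1]$ for $n\ge1$ and $s_{n+1}=s_n^2+o(1)$, so $s_n$ tends to $0$ or to $1$. Given $(z_0,r_0)$, the limit $1$ occurs for at most two values of $s_0$. Indeed, the difference of two such solutions with different $s_1$ would stay nonzero and would be multiplied at each step by a factor tending to $2$. By Fubini's theorem, almost every point outside $\Omega$ escapes.

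Now fix an orbit in $\Omega$. From $1/x_{n+1}=1/x_n+1/(1-x_n)$ we get first $x_n\le1/n$, and then
\begin{equation}\label{eq:clock}
x_n=1/n+O(n^{-2}\log n).
\end{equation}
Also $u_n=cx_n$. The sequence $r_n$ decays exponentially, and $z_n=\sigma^nz_0\prod_{l<n}(1+r_l)$. So $z_n-\sigma^nz_*$ decays exponentially for some $z_*$ of modulus one. The differences $\eta_n=v_n-\phi(\sigma^nz_*)$ satisfy $\eta_{n+1}=z_n\eta_n/2$ up to an exponentially small term. Thus they decay exponentially too.

The quantity $W_n=\zeta^{-jn}w_{j,n}/x_n$ satisfies
\[
W_{n+1}-W_n=\frac{\zeta^{-j(n+1)}v_n}{1-x_n}=\zeta^{-j(n+1)}\phi(\sigma^nz_*)+O(1/n).
\]
Summing and using \eqref{eq:clock}, we obtain
\begin{equation}\label{eq:w}
|w_{j,n}|=|A_{j,n}(z_*)|+O(n^{-1}\log n).
\end{equation}
Since $\alpha$ is irrational, each term of \eqref{eq:fourier} tends to $0$, and so $A_{j,n}(z_*)\to0$ by dominated convergence. This proves (i).

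The last line of \eqref{eq:F} gives
\[
\theta_{n+1}=\theta_n+\frac{b_{2,n}}{1-x_n}\theta_n+\frac{b_{3,n}}{1-x_n},\qquad
y_{n+1}=y_n+x_na_{1,n}\theta_n-b_{1,n}y_n.
\]
We have $|A_{j,n}-A_{j,n-1}|\le2/n$. So by \eqref{eq:clock} and \eqref{eq:w}, both $x_n|w_{j,n-1}|^2$ and $x_{n-1}|w_{j,n-2}|^2$ equal $\beta_{j,n}(z_*)+O(n^{-2}\log n)$. Up to errors of this size, the four coefficients in the display are therefore
\[
c\beta_{2,n}-(1+\lambda)\beta_{3,n},\qquad\beta_{4,n}-\beta_{5,n},\qquad\beta_{1,n},\qquad-\beta_{1,n}.
\]
This is (ii).
\end{proof}

\subsection{Resonances}
Put $n(q)=\lceil q\log q\rceil$. We now show that one convergent of $\alpha$ turns on one of the five weights $\beta_{j,n}$, with a total mass that we can choose. The estimate does not depend on the phase $z_*$, and this is why it applies to all of $\Omega$ at once.

\begin{lem}\label{lem:pulse}
Given $\tau,\eps>0$, the following holds for all sufficiently large $q$. Let $p/q$ and $p'/q'$ be consecutive convergents of an irrational number $\alpha$, with
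\begin{equation}\label{eq:growth}
\exp(\tau4^q)\le q'\le2\exp(\tau4^q).
\end{equation}
Then for all $|z|=1$ and $1\le j\le5$, the sum $\sum_{n(q)\le n<n(q')}\beta_{j,n}(z)$ is within $\eps$ of $\tau$ if $j\equiv p\pmod7$, and is less than $\eps$ otherwise.
\end{lem}

\begin{proof}
In this proof the implied constants depend only on $\tau$. We have
\[
|\Delta_n(t)|\le\min\Bigl\{1,\frac1{2n\dist(t,\Z)}\Bigr\},\qquad|\Delta_n(t)-1|\le2\pi n\dist(t,\Z).
\]
Also $|q\alpha-p|<1/q'$, and we may assume $q'\ge4q$. If $1\le m<2q$ and $m\ne q$, then $\dist(m\alpha,\Z)\ge1/q-2/q'\ge1/(2q)$. Hence $(m\alpha-j)/7$ is at distance at least $1/(14q)$ from $\Z$. The same holds for $m=q$ if $j\not\equiv p\pmod7$. The terms of \eqref{eq:fourier} with $m\ge2q$ have total modulus at most $2\cdot4^{-q}$. Therefore
\begin{equation}\label{eq:onemode}
|A_{j,n}(z)-P_n|\le 7q/n+2\cdot4^{-q},
\end{equation}
where $P_n=\hat\phi_qz^q\Delta_n((q\alpha-p)/7)$ if $j\equiv p\pmod7$, and $P_n=0$ otherwise.

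Consider the norm $\|f\|^2=\sum_{n(q)\le n<n(q')}|f_n|^2/n$ on sequences. The sum to be estimated is the squared norm of $(A_{j,n}(z))_n$. By \eqref{eq:growth}, the constant sequence $1$ has squared norm at most $\log n(q')=\tau4^q+O(q)$. So the right side of \eqref{eq:onemode} has norm $O(1/\log q)+O(2^{-q})$, which tends to $0$.

It remains to show that $\|P\|^2\to\tau$ when $j\equiv p\pmod 7$. Since $|P_n|\le2^{-q}$, we have $\|P\|^2\le\tau+O(q4^{-q})$. For $n\le q'/q$ we have $|P_n|\ge2^{-q}(1-1/q)$. Hence
\[
\|P\|^2\ge4^{-q}(1-1/q)^2\sum_{n(q)\le n\le q'/q}\frac1n=4^{-q}(1-1/q)^2\bigl(\tau4^q-O(\log q)\bigr),
\]
and the right side tends to $\tau$.
\end{proof}

\subsection{Programs}
An \emph{instruction} is a pair $(j,\tau)$ with \emph{type} $j\in\{1,\ldots,5\}$ and with $\tau>0$. It acts on vectors $(1,\theta,y)$ by $e^{\tau M_j}$. Type $1$ replaces $y$ by $e^{-\tau}y+(1-e^{-\tau})\theta$. Types $2$ and $3$ multiply $\theta$ by $e^{\tau c}$ and by $e^{-\tau(1+\lambda)}$. Types $4$ and $5$ add $\tau$ and $-\tau$ to $\theta$. A \emph{program} is a finite list of instructions $(j_1,\tau_1),\ldots,(j_k,\tau_k)$, executed in this order. Its \emph{partial products} are
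\[
\Psi(h,t)=e^{tM_{j_h}}e^{\tau_{h-1}M_{j_{h-1}}}\cdots e^{\tau_1M_{j_1}},\qquad1\le h\le k,\quad0\le t\le\tau_h+1.
\]

\begin{lem}\label{lem:program}
Let $L\subseteq\R\times[0,1]$ be compact, $g\in C(L)$ and $\eps>0$. There is a program without instructions of type $1$ that acts by
\[
(1,\theta,y)\mapsto(1,\kappa(c,\lambda)\theta+\tilde g(c,\lambda),y),
\]
where $|\kappa|\le\eps$ and $|\tilde g-g|\le\eps$ on $L$.
\end{lem}

\begin{proof}
For $t>0$ put $E_t(c,\lambda)=\exp(tc-e^{-1/t}(1+\lambda))$. We claim that these functions span a dense subspace of $C(L)$. Suppose that a finite signed measure $\eta$ on $L$ annihilates them. The entire function
\[
H(a,b)=\int e^{ac-b(1+\lambda)}\,d\eta(c,\lambda)
\]
then vanishes at all points $(t,e^{-1/t})$. If $H\not\equiv0$, write $H=b^nH_1$ with $H_1$ entire and $H_1(\cdot,0)\not\equiv0$. Then $H_1(t,e^{-1/t})=0$, so $H_1(t,0)=O(e^{-1/t})$ as $t\to0^+$. This is impossible for a nonzero entire function. Thus $H\equiv0$, all moments of $\eta$ vanish, and $\eta=0$. The claim follows from the Hahn--Banach theorem.

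Choose $\tilde g=\sum_{l=1}^k\gamma_lE_{t_l}$ within $\eps$ of $g$, with $k\ge1$, $t_1>\dots>t_k>0$ and all $\gamma_l\ne0$. Perform the following operations on $\theta$: add $\gamma_1$, multiply by $E_{t_1}/E_{t_2}$, add $\gamma_2$, and so on, until we add $\gamma_k$ and multiply by $E_{t_k}$. Each multiplier has the form $e^{ac}e^{-b(1+\lambda)}$ with $a,b>0$, so these operations form a program. It sends $\theta$ to $E_{t_1}\theta+\tilde g$. Precede it by an instruction $(3,\tau)$ with $\tau$ large.
\end{proof}

\begin{lem}\label{lem:stable}
Given a program $(j_h,\tau_h)_{h=1}^k$, a compact set $L\subseteq\R\times[0,1]$ and $\eps>0$, there is $\delta\in(0,1)$ with the following property. Let $(c,\lambda)\in L$ and $n_1<\dots<n_{k+1}$. Suppose that numbers $\beta_n\ge0$ and matrices $S_n$ satisfy, for each $h$,
\begin{equation}\label{eq:tolerance}
\Bigl|\sum_{n_h\le n<n_{h+1}}\beta_n-\tau_h\Bigr|\le\delta,\qquad
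\sum_{n_h\le n<n_{h+1}}\bigl\|S_n-e^{\beta_nM_{j_h}}\bigr\|\le\delta.
\end{equation}
Then for $n_h\le N\le n_{h+1}$ and $t=\sum_{n_h\le n<N}\beta_n$ we have
\[
\|S_{N-1}\cdots S_{n_1}-\Psi(h,t)\|\le\eps.
\]
\end{lem}

\begin{proof}
Write each $S_n$ with $n_h\le n<N$ as $e^{\beta_nM_{j_h}}$ plus an error, and expand the product. This gives
\[
\bigl\|S_{N-1}\cdots S_{n_h}-e^{tM_{j_h}}\bigr\|\le e^{t\|M_{j_h}\|}(e^\delta-1).
\]
The norms $\|M_j\|$ are bounded on $L$, and $t\le\tau_h+1$. Also $|t-\tau_h|\le\delta$ when $N=n_{h+1}$. So $S_{N-1}\cdots S_{n_1}$ is a product of $h\le k$ factors, each within $O(\delta)$ of the corresponding factor of $\Psi(h,t)$. The implied constant depends only on the program and on $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quad}}
Fix a profile $(g_i)$ and put $L_i=[-i,i]\times[0,1]$. Let $\cP_i$ be the program given by Lemma~\ref{lem:program} for $L_i$, $g_i$ and $\eps=1/i$, followed by the instruction $(1,2i)$. Let $H_i$ bound the norms of its partial products on $L_i$. Let $\delta_i$ be given by Lemma~\ref{lem:stable} for $\cP_i$, $L_i$ and $\eps=1/i$. Choose
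\begin{equation}\label{eq:Q}
Q_i\ge\max\{4/\delta_i^2,\ i(H_i+1)\}
\end{equation}
so large that, for every $q\ge Q_i$ and every instruction $(j,\tau)$ of $\cP_i$, we have $\exp(\tau4^q)\ge7q$ and Lemma~\ref{lem:pulse} applies with
\[
\eps=\delta_i\Big/\Bigl(2+2\max_{L_i}\sum_{l=1}^5\|M_l\|\Bigr).
\]

\emph{Choice of $\alpha$.} We build the continued fraction of $\alpha$ inductively. From some point on, each convergent $p/q$ is assigned an instruction $(j,\tau)$ of some $\cP_i$, in such a way that
\begin{equation}\label{eq:invariant}
q\ge Q_i\qquad\text{and}\qquad p\equiv j\pmod7.
\end{equation}
Start with the continued fraction of any reduced fraction $p/q$ satisfying \eqref{eq:invariant} for the first instruction of $\cP_1$.

Suppose that $p/q$ is the current convergent, with instruction $(j,\tau)$ from $\cP_i$, and that $p^-/q^-$ is the preceding convergent. If this instruction is not the last one of $\cP_i$, the next instruction is its successor in $\cP_i$. If it is the last, we start $\cP_{i+1}$ when $q\ge Q_{i+1}$, and otherwise we start $\cP_i$ again. The next partial quotient $\ell\ge1$ gives $p'=\ell p+p^-$ and $q'=\ell q+q^-$. Since $\exp(\tau4^q)\ge7q$, at least seven consecutive values of $\ell$ satisfy \eqref{eq:growth}. Since $p$ is invertible modulo $7$, one of them makes $p'$ congruent to the type of the next instruction. With this choice \eqref{eq:invariant} persists.

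This defines an irrational number $\alpha$. We say that the instruction assigned to $p/q$ occupies the times $n(q)\le n<n(q')$. All large times are thus divided into consecutive \emph{runs} of programs. The programs are run in the order $\cP_1,\cP_2,\ldots$, each at least once and finitely many times.

\emph{One run.} Fix $\lambda\in[0,1]$ and an orbit starting in $\Omega$. Write $g_i$ for the bounded sequence $g_i(c,\lambda)$, and $\beta_{j,n}$ for $\beta_{j,n}(z_*)$. From now on, implied constants may depend on the orbit, but not on the run.

Consider a late run, of the program $\cP_i$. Then $(c,\lambda)\in L_i$. Let $(j,\tau)$ be one of its instructions, assigned to $p/q$. By Lemma~\ref{lem:pulse}, the sum of $\beta_{j,n}$ over the times occupied by this instruction is within $\delta_i$ of $\tau$. By Lemma~\ref{lem:orbit}(ii) and the bound $\beta_{j,n}\le1/n$,
\[
S_n-e^{\beta_{j,n}M_j}=\sum_{l\ne j}\beta_{l,n}M_l+O(n^{-2}\log n).
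\]
By Lemma~\ref{lem:pulse}, the norms of these differences sum, over the same times, to at most $\delta_i/2+O(q^{-1}\log q)$. In all late runs the last term is at most $q^{-1/2}$, and $q^{-1/2}\le\delta_i/2$ by \eqref{eq:Q}. So \eqref{eq:tolerance} holds, and Lemma~\ref{lem:stable} applies to every late run.

Let $R\ge1$ be the norm of $U_n$ at the start of the run, and let $y^0$ be the value of $y_n$ at that time. For a time $n$ in the run or at its end, let $t(n)$ be the sum of $\beta_{1,l}$ over those times $l<n$ that are occupied by the last instruction $(1,2i)$. Thus $t(n)=0$ until that instruction begins. Lemmas~\ref{lem:program} and~\ref{lem:stable} give
\begin{gather}
\|U_n\|\le(H_i+1)R,\label{eq:size}\\
y_n=e^{-t(n)}y^0+(1-e^{-t(n)})g_i+O(R/i).\label{eq:y}
\end{gather}
At the end $N$ of the run we have $t(N)\ge2i-1$, and the same lemmas give
\begin{equation}\label{eq:end}
U_N=(1,g_i,g_i)+O(R/i).
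\end{equation}

\emph{The whole orbit.} By \eqref{eq:end}, the value of $R$ for the next run is $O(1+R/i)$. Since $i\to\infty$ along the runs, $R$ stays bounded. Then \eqref{eq:y} shows that $y_n$ is bounded. During a run of $\cP_i$ we have $x_n\le1/n\le1/Q_i$. So \eqref{eq:Q} and \eqref{eq:size} give $\xi_n=x_n\theta_n=O(1/i)$. Together with Lemma~\ref{lem:orbit}, this shows that the orbit is bounded and that $\xi_n\to0$. In particular, Definition~\ref{def:profile}(i) holds.

Consider the circle of points with $|z|=1$, $v=\phi(z)$, $y=t$ and all other coordinates zero. It is invariant, and $F_{\alpha,\lambda}$ acts on it as the irrational rotation $z\mapsto\sigma z$. Let $\mu_t$ be its unique invariant probability measure. Suppose that $g_i\to t$. By \eqref{eq:end} the values $y^0$ tend to $t$, and then $y_n\to t$ by \eqref{eq:y}. So our orbit is asymptotic to an orbit on this circle, and it is generic for $\mu_t$.

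Finally, in a late run of $\cP_i$ ending at time $N$, let $N'$ be the first time with $t(N')\ge i$. Then
\[
\sum_{N'\le n<N}\frac1n\ge t(N)-t(N')\ge i-2,
\]
so $N'/N\to0$ along the runs. For $N'\le n<N$ we have $y_n=g_i+O(1/i)$ by \eqref{eq:y}. Since $y_n$ is bounded, it follows that
\[
\frac1N\sum_{n<N}y_n=g_i+o(1).
\]
If $(g_i)$ diverges, the Birkhoff averages of $y$ along this bounded orbit diverge, and the initial point is irregular. This completes the proof of Theorem~\ref{thm:quad}.\qed

\section{Smooth arcs of diffeomorphisms}\label{sec:diff}

With flat functions at our disposal we can work in dimension two. The price is that the profile must be monotone. As in the heteroclinic example of Bowen studied in \cite{Takens}, orbits slow down so much that each stage of their motion dominates the whole past.

\begin{thm}\label{thm:diff}
Let $M$ be a closed connected manifold of dimension $d\ge2$. Every monotone profile is followed by a smooth arc on $M$.
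\end{thm}

\begin{proof}
Let $\iota\colon\R\to(0,1)$ be an increasing homeomorphism. Extend $\iota\circ g_i$ to $\R^2$ by making it constant in $\lambda$ for $\lambda\le0$ and for $\lambda\ge1$, and mollify. We obtain smooth functions $\bar g_i\colon\R^2\to[0,1]$, nondecreasing in $c$, which are within $1/i$ of $\iota\circ g_i$ on $[-i,i]\times[0,1]$. Choose a smooth function $G(s,c,\lambda)$ that equals $\bar g_1$ for $s\le3$, equals $\bar g_i$ for $s\in[3i,3i+2]$, and for $s\in[3i+2,3i+3]$ is a convex combination of $\bar g_i$ and $\bar g_{i+1}$ with coefficients depending only on $s$.

There is an open subset of $M$ of full measure that is diffeomorphic to $\R^d$. For instance, take the basin of the sink for the negative gradient flow of a Morse function with one local minimum. Use coordinates $(x,y,\eta)\in\R\times\R\times\R^{d-2}$ on this set, and let $\Omega=\{x\ne0\}$. Since $G$ is nondecreasing in $c$, the maps
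\[
\Phi^\pm_\lambda(s,c,\eta)=\bigl(\pm e^{-s},\ G(s,c,\lambda)+e^{-s}c,\ e^{-s}\eta\bigr)
\]
are diffeomorphisms from $\R^d$ onto the two components of $\Omega$. Their inverses define a surjective submersion $c\colon\Omega\to\R$. Let $V_\lambda$ be the image of $\partial/\partial s$. This is a vector field on $\Omega$, jointly smooth in the point and in $\lambda$.

Choose a smooth proper function $r\colon\Omega\to[0,\infty)$ that equals $-\log|x|$ whenever $|x|\le1/e$, $y\in[-1,2]$ and $|\eta|\le1$. Let $\psi\ge0$ be smooth and supported in $[-1,1]$, with $\sum_{j\in\Z}\psi(\cdot-j)=1$. Each field $\psi(r-j)V_\lambda$ has compact support in $\Omega$, so it extends by zero to $M$. Choose a decreasing sequence $\eps_j>0$, with $\eps_{j+1}\le\eps_j/j^2$ for $j\ge1$, such that
\[
Y_\lambda=\sum_{j\ge0}\eps_j\psi(r-j)V_\lambda
\]
converges in the $C^\infty$ topology on $M\times[0,1]$. Let $T_\lambda$ be the time-one map of $Y_\lambda$.

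On $\Omega$ the field $Y_\lambda$ is a positive multiple of $V_\lambda$. So along a trajectory in $\Omega$ the value of $c$ is constant and $s$ increases to infinity. For large $s$ we have $r=s$, and hence
\begin{equation}\label{eq:speed}
\eps_{j+1}\le\dot s\le\eps_j\qquad\text{when }s\in[j,j+1].
\end{equation}
If $g_i(c,\lambda)\to t$, the trajectory converges to the fixed point $(0,\iota(t),0)$. It is therefore generic for the Dirac measure $\mu_t$ at that point.

By \eqref{eq:speed}, the time needed to reach $s=3i$ is $O(i/\eps_{3i})$. The time spent with $s\in[3i+1,3i+2]$ is at least $1/\eps_{3i+1}\ge9i^2/\eps_{3i}$. So when $s$ reaches $3i+2$, all but a proportion $O(1/i)$ of the past has been spent with $s\in[3i,3i+2]$. At that moment the empirical measure is within $o(1)$ of the Dirac measure at $(0,\iota(g_i(c,\lambda)),0)$. If the bounded sequence $g_i(c,\lambda)$ diverges, the point is therefore irregular.
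\end{proof}

\section{Main results}\label{sec:main}

In this section $d\ge27$, and $M$ is a closed connected manifold of dimension at least two. Theorem~\ref{thm:quad} extends to $\cQ_d$ by appending coordinates that are mapped to $0$. We first describe all possible ways in which the number of physical measures can depend on a parameter.

\begin{thm}\label{thm:count}
For a function $N\colon[0,1]\to\omega\cup\{\infty\}$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\{\lambda:N(\lambda)\ge k\}$ is $\bS^0_4$ for every $k\ge1$.
\item There is a family $(T_\lambda)_{\lambda\in[0,1]}$ of continuous maps such that $T_\lambda$ has exactly $N(\lambda)$ physical measures for every $\lambda$.
\item There is such a family that is a smooth arc of diffeomorphisms of $M$.
\item There is such a family that is a segment in $\cQ_d$.
\end{enumerate}
\end{thm}

\begin{proof}
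Each of (iii) and (iv) implies (ii), and (ii) implies (i) by Fact~\ref{fact:count}.

Assume (i). Every $\bS^0_4$ set is a countable \emph{disjoint} union of $\bP^0_3$ sets. To see this, write it as $\bigcup_nC_n$ with $C_n\in\bP^0_3$. The complement of $\bigcup_{l<n}C_l$ is an increasing union of $G_\delta$ sets $B_{nj}$, $j\ge0$, with $B_{n0}=\emptyset$. The sets $C_n\cap(B_{n,j+1}\setminus B_{nj})$ are $\bP^0_3$ and form the required partition.

Partition each set $\{N\ge k\}$ in this way, and list all the pieces, for all $k$, as $(A_j)_{j\in\Z}$. Since $N=\sum_{k\ge1}\mathbf 1_{\{N\ge k\}}$, we have
\begin{equation}\label{eq:N}
N(\lambda)=|\{j:\lambda\in A_j\}|.
\end{equation}
Take the monotone profile of Lemma~\ref{lem:atoms} with $t_j=j$. Then Theorem~\ref{thm:diff} gives (iii) and Theorem~\ref{thm:quad} gives (iv).
\end{proof}

\begin{thm}\label{thm:main}
Fix one of the properties \textup{(a)--(f)} of Definition~\ref{def:prop}, and let $\bG$ be its class. These classes are, in order,
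\[
\bP^0_3,\qquad D_2(\bP^0_3),\qquad\bP^0_4,\qquad\bS^0_4,\qquad\bS^0_5,\qquad\bP^0_6.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item A set $E\subseteq[0,1]$ is the set of parameters with this property along some segment in $\cQ_d$ if and only if $E\in\bG$. For \textup{(a)--(e)} the same holds with smooth arcs on $M$ in place of segments.
\item The maps with this property form a $\bG$-complete subset of $\cQ_d$. For \textup{(a)--(e)} they also form a $\bG$-complete subset of $\Diff^r(M)$, for every $1\le r\le\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
All upper bounds are in Fact~\ref{fact:upper}. Part (ii) follows from part (i) applied to a $\bG$-complete set $E$, because $\lambda\mapsto T_\lambda$ is then a continuous reduction. So it remains to realize a given $E\in\bG$.

For (a), (b) and (c), write $E$ in the form given in Lemma~\ref{lem:ae}. Apply Theorems~\ref{thm:quad} and~\ref{thm:diff} to the profile of that lemma.

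For (d), apply Theorem~\ref{thm:count} to $N=\mathbf 1_E$.

For (e), write $E$ as an increasing union of $\bP^0_4$ sets $E_k$, $k\ge1$, and put $N(\lambda)=|\{k:\lambda\notin E_k\}|$. Then $\{N\ge k\}$ is the complement of $E_k$, so Theorem~\ref{thm:count} applies. Moreover, $N(\lambda)$ is finite exactly when $\lambda\in E$.

For (f), write $E=\bigcap_{n\ge1}E_n$ with $E_n\in\bS^0_5$. By the previous paragraph and \eqref{eq:N}, there are $\bP^0_3$ sets $A_{nj}$ such that $\lambda\in E_n$ if and only if $\lambda\in A_{nj}$ for only finitely many $j$. Choose distinct numbers $t_{nj}\in(n,n+1)$, and index the pairs $(n,j)$ by $\Z$. Lemma~\ref{lem:atoms} and Theorem~\ref{thm:quad} give a segment along which the physical measures are the $\mu_{t_{nj}}$ with $\lambda\in A_{nj}$. The support of $\mu_t$ is the translate of a fixed compact set by $t$ in the $y$ direction. So (f) holds at $\lambda$ exactly when $\lambda\in E_n$ for every $n$.
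\end{proof}

We now return to sets of points. By \cite{DJKM}, the set $G_\mu$ is always $\bP^0_3$ and the irregular set is always $\bS^0_3$. On a line these are the only restrictions, even for quadratic maps.

\begin{cor}
There is an affinely parametrized line $(\bx_c)_{c\in\R}$ in $\R^{27}$ with the following property. For every $\bP^0_3$ set $A\subseteq\R$ there are a quadratic map and an ergodic measure $\mu$ such that $\bx_c$ is generic for $\mu$ when $c\in A$ and is irregular when $c\notin A$.
\end{cor}

\begin{proof}
Let $\bx_c$ have $x=1/2$, $u=c/2$, $z=1$ and all other coordinates zero. This point lies in the set $\Omega$ of \S\ref{sec:quad}. Apply Theorem~\ref{thm:quad} to the profile $g_i(c,\lambda)=h_i(c)$, with $h_i$ from Lemma~\ref{lem:HS}, and take $\mu=\mu_0$.
\end{proof}

D.~Burguet \cite{Burguet} proved that a $C^\infty$ surface diffeomorphism has an SRB measure if and only if $\limsup_n\frac1n\log\|DT^n(\bx)\|>0$ on a set of positive area. No criterion of this shape can characterize the existence of a physical measure, whatever quantities are used.

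\begin{cor}
Let $\Lambda$ be $\cQ_d$ or $\Diff^r(M)$, and let $f_n\colon\Lambda\times X\to\R$ be continuous functions. The set of $T\in\Lambda$ for which $\limsup_nf_n(T,\bx)>0$ on a set of positive measure is different from the set of maps with a physical measure.
\end{cor}

\begin{proof}
The set $H_l$ of pairs with $f_n(T,\bx)>1/l$ for infinitely many $n$ is $\bP^0_2$. The first set in the statement is $\bigcup_l\{T:\nu((H_l)_T)\ge1/l\}$, so it is $\bS^0_3$ by Fact~\ref{fact:section}. The second is $\bS^0_4$-complete.
\end{proof}

\begin{rem}
The assumption $\dim M\ge2$ is necessary. Every point is generic for some measure under a circle diffeomorphism. So for circle diffeomorphisms (d) says that the relation $\sim$ from the proof of Fact~\ref{fact:upper} has positive measure, and this is a $\bS^0_3$ condition.
\end{rem}

\begin{ques*}
What is the least $d$ for which Theorem~\ref{thm:main} holds? What is the complexity of the set of H\'enon maps with finitely many physical measures?
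\end{ques*}

\section{A non-Borel set of quadratic maps}\label{sec:nonborel}

In \cite{DJKM}, non-Borel sets of points were found for the shift on $\omega^\omega$ by a reduction from wellfounded trees. A reduction of the same kind gives a non-Borel set in our finite-dimensional parameter space.

\begin{thm}
Let $d\ge27$. The set of maps in $\cQ_d$ whose physical measures form a closed subset of $\cM(\R^d)$ is not Borel.
\end{thm}

\begin{proof}
The trees on $\omega$ form a compact zero-dimensional space, in which the wellfounded trees are not a Borel set \cite[\S32.B]{Kechris}. Identify this space with a compact subset of $[0,1]$. Identify $\{0,1\}^\omega$ with a Cantor set in $\R$. For a finite sequence $s=(s_1,\ldots,s_k)\in\omega^{<\omega}$, let $A_s\subseteq[0,1]$ be the compact set of trees containing $s$, and put
\[
t_s=0^{s_1}1\,0^{s_2}1\cdots0^{s_k}1\,0^\infty\in\R.
\]
By Lemma~\ref{lem:atoms} and Theorem~\ref{thm:quad}, there is a segment in $\cQ_d$ such that the physical measures at a tree $\mathcal T$ are the $\mu_{t_s}$ with $s\in\mathcal T$. The map $t\mapsto\mu_t$ is a homeomorphism onto a closed subset of $\cM(\R^d)$. So it suffices to show that $Z=\{t_s:s\in\mathcal T\}$ is closed if and only if $\mathcal T$ is wellfounded.

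Let $t$ be in the closure of $Z$. Every prefix of $t$ that ends in $1$ codes a node of $\mathcal T$. If $t$ has finitely many ones, then $t\in Z$. Otherwise $t$ codes an infinite branch of $\mathcal T$. Conversely, an infinite branch gives a limit point of $Z$ with infinitely many ones, and this point is not in $Z$.
\end{proof}

\end{document}
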